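# An exactly solvable disorder-induced critical point in the three-dimensional Random Anisotropy Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field-driven Random Anisotropy Ising Model at $T=0$ is analysed exactly on the simple cubic lattice with independent random axes. We prove that the transition between discontinuous and smooth hysteresis, so far known from simulations, exists. For axes uniform in a cone with $\sin^2\theta_0\le 1/3$ the loop is square, with coercive field $6\cos2\theta_0/\cos\theta_0$. For a nearly planar, frustrated texture it is continuous, and avalanches involve $O(\log L)$ spins. For textures with two variants we solve the initial magnetization curve completely. Its avalanches are exactly the clusters of site percolation, and its jump vanishes continuously at the percolation threshold. The exponents are therefore those of three-dimensional percolation, which differ from the random field values proposed as universal for this model.

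## I. INTRODUCTION

A disordered magnet driven slowly at low temperature reverses through avalanches. In the athermal Random Field Ising Model (RFIM), a critical amount of disorder separates loops with a macroscopic jump from smooth loops [1,2]. In amorphous and polycrystalline magnets a more realistic form of disorder is a random easy axis [3]. When the anisotropy is infinite this gives the Random Anisotropy Ising Model (RAIM).

Vives and Planes [4] simulated the RAIM on cubic lattices of side up to 40. They found a disorder-induced critical point and assigned it to the RFIM universality class. Da Silveira and Zapperi [5] supported this by a perturbative argument near six dimensions for finite anisotropy. They also found vector critical points, which require a second tuned parameter.

We know of no exact treatment of this transition in the three-dimensional RAIM. The closest exact results concern the RFIM. It has been solved on the Bethe lattice, including for bounded disorder [6], and its nucleation has been related to bootstrap percolation [7]. For Gaussian fields on $\mathbb Z^3$, Ding, Yang and Zhuang [8] excluded macroscopic avalanches at strong disorder and located the switching field at weak disorder, leaving open whether a true jump occurs. Percolative growth is also known for single RFIM domain walls [9].

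The usual strong-disorder argument does not apply to the RAIM. Its couplings $\hat n_i\cdot\hat n_j$ are bounded, correlated and in general frustrated, and there is no random field that can be made large. Here we prove that both regimes nevertheless exist, and we obtain a critical point exactly.

Section II defines the model. Section III contains the theorems and proofs. Section IV compares them with earlier work and states their limits, and Sec. V concludes.

## II. MODELLING

### A. Hamiltonian

Spins $S_i=\pm1$ occupy a periodic cubic lattice of $N=L^3$ sites, with $L\ge4$ even. The axes $\hat n_i$ are independent, identically distributed unit vectors with polar angles $\theta_i\le\pi/2$ and azimuths $\phi_i$. As in Ref. [4],

$$
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-H\sum_i g_iS_i,\qquad J_{ij}=\hat n_i\cdot\hat n_j,\quad g_i=\cos\theta_i .
$$

The magnetization per site is $m=N^{-1}\sum_i g_iS_i$.

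### B. Modelling of disorder

We use three distributions. The name "model B" is left to Ref. [4].

**Model A** (from Ref. [4]). The axes are uniform in the cone $\theta\le\theta_0$.

**Model C.** With probability $c$ an axis is isotropic. Otherwise it is uniform in the band $\cos\theta\le\delta$, where $0\le\delta\le1/2$. For $\delta=0$ the band is the equator.

Model C with $c=1$ is model A with $\theta_0=\pi/2$. Raising $\theta_0$ and then lowering $c$ therefore gives one path of axially symmetric textures, from aligned through isotropic to planar.

**Model D.** Each site independently belongs to variant $\mathsf b$ with probability $p$, and otherwise to variant $\mathsf a$. Each variant has its own probability density of axes. We require constants $\eta,g_1,g_2>0$ such that all axes $a,a'$ of the first variant and $b,b'$ of the second satisfy

$$
a\cdot a'>0,\qquad b\cdot b'\ge\eta,\qquad a\cdot b\le-\eta, \tag{1}
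$$

$$
g_1\le b_z\le g_2,\qquad a_z\ge g_2/\eta,\qquad 6\eta\, g_1/g_2>5-\eta . \tag{2}
$$

For example, take any densities on the caps of angular radius $1^\circ$ centred at $(\theta,\phi)=(75^\circ,180^\circ)$ for $\mathsf a$ and $(80^\circ,0^\circ)$ for $\mathsf b$. Then $\eta=0.89$, $g_1=\cos81^\circ$ and $g_2=\cos79^\circ$ are admissible. Indeed $a\cdot b\le\cos153^\circ<-0.89$, $a_z>0.24>g_2/\eta$, and $6\eta g_1/g_2>4.37>4.11$. This describes two easy directions about $25^\circ$ apart, with the field nearly perpendicular to both.

### C. Dynamics

The local field is $F_i=\sum_{j\sim i}J_{ij}S_j+Hg_i$, and a spin is unstable if $S_iF_i<0$. Starting from a stable state, $H$ is changed until some spin with $g_i>0$ is about to become unstable. This *trigger* is flipped. At fixed $H$, all unstable spins are then flipped simultaneously, and this step is repeated until none remains. If several triggers occur at the same field, they are taken one after another.

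Vives and Planes observed that avalanches always ended despite the antiferromagnetic bonds, but had no proof. The following holds for all couplings. It uses the energy method familiar from threshold networks [10].

**Lemma.** *Spins flipped in the same step are never neighbours, and every avalanche ends.*

*Proof.* The lattice is bipartite. Suppose that all spins flipped in one step lie on one sublattice, as is true for the trigger. The local fields on that sublattice do not change, so all its spins are stable after the step. The next step therefore involves only the other sublattice.

By induction, each step after the trigger flips mutually non-adjacent spins, and lowers $\mathcal H$ by $2\sum|F_i|>0$. There are finitely many configurations, so the avalanche ends. ∎

A trigger leaves $\mathcal H$ unchanged and moves $m$ in the direction of the sweep. Hence only finitely many avalanches occur at any one field. Every avalanche is a connected set of sites.

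## III. RESULTS

### A. Hysteresis loops

Consider the ascending branch of model A, starting from $S_i\equiv-1$. The descending branch follows by symmetry. Define

$$
H_1=\frac{6\cos2\theta_0}{\cos\theta_0},\qquad H_2=\frac{6\sin^2\theta_0}{\cos\theta_0}.
$$

**Theorem 1.** *Let $0<\theta_0\le\pi/4$.*

1. *No spin flips for $H<H_1$.*
2. *For fixed $H>\max(H_1,H_2)$, all spins are up with probability tending to one as $L\to\infty$.*
3. *For $H_1<H<H_2$, both orientations have positive density.*

*In this range the limiting loop is therefore square if and only if $\sin^2\theta_0\le1/3$, that is, $\theta_0\le0.6154\ldots$ Its coercive field is then $H_1$. If $\cos2\theta_0>5/7$, the first avalanche reverses every spin, for every $L$.*

*Proof.* All $J_{ij}$ are nonnegative, so spins only flip upwards. Write $F_i/g_i=H+\sum_jw_{ij}S_j$, with $w_{ij}=J_{ij}/g_i$. Since $\cos(\theta_i+\theta_0)\le J_{ij}\le1$,

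$$
w_-:=\frac{\cos2\theta_0}{\cos\theta_0}\le w_{ij}\le\frac1{\cos\theta_0}=:w_+ .
$$

Let $e,e'$ be opposite axes on the rim of the cone. The pair $(e,e')$ gives $w_-$ and the pair $(e,e)$ gives $w_+$. We have $H_1=6w_-$ and $H_2=3(w_+-w_-)$. Statement 1 follows at once.

Fix $H>H_1$. Call an even site *tuned* if its axis is close to $e$, and an odd site tuned if its axis is close to $e'$. Sites are tuned independently, with some probability $\rho>0$. If "close" is strict enough, a tuned site with six tuned neighbours has $\sum_jw_{ij}<H$. It is then up whatever its neighbours do. Call such a site a *seed*.

The seeds contain an independent random set. To see this, give each site seven independent marks, addressed to itself and to its six neighbours, each present with probability $\rho/7$. The chance of carrying any mark is at most $\rho$, so the marks can be coupled to the axes in such a way that every marked site is tuned. The sites that receive all seven marks addressed to them are seeds, and they occur independently with probability $(\rho/7)^7$.

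If also $H>H_2$, a down spin with at least three up neighbours has $F_i/g_i\ge H-H_2>0$. The set of up spins is thus closed under adding any site with three up neighbours. Schonmann [11] proved that this rule, started from independent sites of any fixed positive density, fills an $L\times L\times L$ box with probability tending to one. This proves statement 2.

For $H_1<H<H_2$, consider a $2\times2\times2$ block whose axes are close to $e$ and whose 24 outer neighbours have axes close to $e'$. While the block is down, each of its spins has $F_i/g_i\le H-H_2+\varepsilon<0$, with $\varepsilon$ as small as we wish. The block therefore stays down. Such blocks and the seeds both have positive density, which proves statement 3.

The condition $H_2\le H_1$ is $\sin^2\theta_0\le1/3$. Finally, $\cos2\theta_0>5/7$ means $5w_+-w_-<H_1$. In that case one up neighbour destabilizes any down spin once $H\ge H_1$. ∎

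### B. Barkhausen avalanches

We now drive model C from $-H_0$ to $H_0$ and back. The initial state $S^0$ is either

- (i) a ground state at $-H_0$, or
- (ii) any stable state to which the cycle returns, so that the loop is closed.

For $\delta=0$ we allow $H_0=\infty$ and set $H_0\delta=0$. Call a site *active* if it flips at least once during the cycle. Let $K(i)$ be the cluster of active sites containing $i$, empty if $i$ is not active. Each avalanche lies within one such cluster.

**Theorem 2.** *There are constants $\gamma,c_0>0$ such that, if $c\le c_0$ and $H_0\delta\le\gamma/32$, then*

$$
\mathbb P\big(|K(i)|\ge k\big)\le2^{2-k}\qquad\text{for all }L\text{ and }k. \tag{3}
$$

*With probability at least $1-4/L$, no avalanche involves more than $4\log_2L$ distinct spins. The disorder-averaged branches $m(H)$ are equicontinuous in $L$, so every thermodynamic limit of them is continuous.*

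*Proof.* Frustration rules out monotonicity arguments. We bound the dissipation instead, an idea also used for zero-temperature quenches [12].

*Energy balance.* Let $h_i$ be $Hg_i$ truncated to $[-7,7]$, and let $u_i=\min(H_0g_i,7)$. The exchange field is at most 6 in modulus. Truncation therefore changes neither the dynamics nor the ground states. At $-H_0$ the truncated energy is

$$
E(S)=-\sum_{\langle ij\rangle}J_{ij}S_iS_j+\sum_iu_iS_i .
$$

By the Lemma, simultaneous flips can be performed one at a time. A flip $\Delta S_i=\pm2$ in the truncated local field $\tilde F_i=\sum_jJ_{ij}S_j+h_i$ changes $E$ by

$$
\Delta E=-2|\tilde F_i|+(h_i+u_i)\Delta S_i .
$$

Let $K$ be a cluster of active sites. Its outer neighbours never flip, so its flips can be performed on their own, with the same local fields. The resulting state has energy at least $E(S^0)$. In case (i) this holds by minimality, and in case (ii) the resulting state is $S^0$.

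On each half cycle, $h_i+u_i$ is monotone with values in $[0,2u_i]$, and successive $\Delta S_i$ alternate in sign. Hence the terms $(h_i+u_i)\Delta S_i$ of site $i$ sum to at most $4u_i$ per half cycle. Therefore

$$
\sum_{\text{flips in }K}2|\tilde F_i|\le8\sum_{i\in K}u_i . \tag{4}
$$

*Regular sites.* Call $i$ *regular* if it and its six neighbours were drawn from the band, and $|\sum_jJ_{ij}\sigma_j|\ge\gamma$ for all signs $\sigma_j=\pm1$. Band sites have $u_i\le\gamma/32$. Each flip of a regular site thus contributes at least $\gamma$ to the left side of (4).

Suppose $K$ has $k$ sites, of which at least half are regular and $n$ were drawn from the isotropic component. Then (4) gives $\gamma k/2\le56n+\gamma k/4$. Every active cluster of size $k$ therefore contains

$$
\text{more than }k/2\text{ irregular sites, or at least }\gamma k/224\text{ isotropic sites.} \tag{5}
$$

This condition involves only the disorder.

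*Counting.* Suppose the seven sites belong to the band. Fix the signs and all angles except one azimuth $\phi_j$. Then $\sum_jJ_{ij}\sigma_j$ is a constant plus $A\cos(\phi_i-\phi_j)$, with $|A|\ge3/4$. Its modulus is below $\gamma$ with probability at most $\pi^{-1}\arccos(1-8\gamma/3)\le2\sqrt\gamma$. There are 32 sign patterns up to reversal, so a site is irregular with probability

$$
q\le7c+64\sqrt\gamma .
$$

Sites at mutual distance at least 3 are irregular independently, and any set of sites contains a fraction at least $1/25$ of such sites. At most $36^k$ connected sets of size $k$ contain $i$, since each can be traced by a walk of $2k-2$ steps. By (5),

$$
\mathbb P\big(|K(i)|=k\big)\le36^k\,2^k\left(q^{k/50}+c^{\gamma k/224}\right).
$$

Choose first $\gamma$ and then $c_0$ so small that $q^{1/50}$ and $c^{\gamma/224}$ are both at most $1/144$. The right side is then at most $2^{1-k}$, which gives (3). Summing (3) over the $L^3$ sites gives the bound on avalanche sizes.

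*Continuity.* A trigger $j$ flips at one of the 64 fields $-\hat n_j\cdot v/g_j$, where $v=\sum_{l\sim j}\sigma_l\hat n_l$. These fields have no atoms. Indeed, $v$ is almost surely not vertical, so the equation $\hat n_j\cdot(v+H\hat z)=0$ defines a great circle, while $\hat n_j$ has a density when $g_j>0$.

The probability that site $j$ has one of these fields in a given interval of length $\ell$ is thus at most some $\omega(\ell)$. This bound is independent of $L$ and of the interval, and tends to zero with $\ell$.

If spin $i$ flips in that interval, its trigger lies in $K(i)$. This has probability at most

$$
2^{2-k}+(2k+1)^3\omega(\ell)
$$

for every $k$. Twice this quantity bounds the change of the averaged $m$. Taking $k$ large and then $\ell$ small completes the proof. ∎

For $\delta=0$ the theorem covers the fully saturated loop. For $\delta>0$ the axes have a bounded density, and we may take $H_0=\gamma/32\delta$. At the turning points every spin with $g_i>6/H_0$ follows the field, so $|m|$ is within $384\,\delta/\gamma$ of saturation. This error can be made arbitrarily small compared with the saturation value, which is at least $c/2$.

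Theorems 1 and 2 show that the path of textures in Sec. II B begins with an interval of discontinuous loops and ends with an interval of continuous ones. **A disorder-induced transition therefore exists in the three-dimensional RAIM.**

### C. Criticality

In model D the critical point itself can be found. By (1), the state

$$
S_i=+1\ \text{on }\mathsf a,\qquad S_i=-1\ \text{on }\mathsf b \tag{6}
$$

satisfies every bond, as in a Mattis model [13]. Up to global reversal it is the unique ground state at $H=0$. For $p\le1/2$ it is the one with positive mean magnetization. We start from (6) and increase the field, which gives the initial magnetization curve. Define

$$
T_i=\frac1{g_i}\sum_{j\sim i}|J_{ij}| .
$$

**Theorem 3.** *For every $L$, every $p$ and every realization of model D, the avalanches are exactly the nearest-neighbour clusters of $\mathsf b$ sites. A cluster $C$ reverses at the field*

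$$
H_C=\min_{i\in C}T_i .
$$

*A spin at distance $t$ from the trigger, measured along paths inside $C$, flips $t$ steps after it.*

*Proof.* In the state (6), an $\mathsf a$ spin has $F_i>0$ for $H\ge0$, and a $\mathsf b$ spin has $F_i=g_i(H-T_i)$. By (1) and (2), every $\mathsf b$ site has $T_i\ge H_*:=6\eta/g_2$. Nothing flips below $H_*$.

For $H\ge H_*$ we have three facts.

- An $\mathsf a$ spin has $F_i\ge H_*g_2/\eta-6=0$, whatever its neighbours do. It never flips.
- The $\mathsf b$ spins are then coupled ferromagnetically in a frozen environment. Once up, they stay up.
- A $\mathsf b$ spin with an up $\mathsf b$ neighbour has $F_i\ge H_*g_1+\eta-5>0$. If it is down, it flips in the next step.

Distinct clusters do not interact. A $\mathsf b$ spin with no up $\mathsf b$ neighbour still has $F_i=g_i(H-T_i)$. So $C$ is unchanged until $H=H_C$, and then reverses completely, one shell around the trigger per step. ∎

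The $\mathsf b$ sites form independent site percolation with parameter $p$. Let $p_s$ be its threshold on $\mathbb Z^3$, and $P_\infty(p)$ the probability that the origin belongs to an infinite cluster. Known percolation results now apply directly to the avalanches.

- **For $p<p_s$,** avalanche sizes have an exponential tail and the largest is $O(\log L)$. The mean size of the avalanche containing a given spin is finite, and diverges at least as fast as $(p_s-p)^{-1}$ [14].
- **For $p>p_s$,** the largest avalanche satisfies $s_{\max}/N\to P_\infty(p)>0$ in probability [15].
- **At $p=p_s$,** the order parameter $P_\infty(p)$ vanishes continuously. This follows from its right-continuity [14] and the recent proof that $P_\infty(p_s)=0$ on $\mathbb Z^3$ [16].

### D. Finite-size scaling

Reference [4] defines its exponents through the field-integrated size distribution, $\propto s^{-\tau'}$, and through

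$$
s_{\max}/N\sim L^{-\beta/\nu}F_s(xL^{1/\nu}),\qquad t_{\max}\sim L^{z/\nu}F_t(xL^{1/\nu}).
$$

Here $x$ is the reduced disorder, which in model D is $(p-p_s)/p_s$, and $t_{\max}$ is the longest duration.

By Theorem 3, the size histogram and $s_{\max}$ are the *same random variables* as the cluster histogram and the largest cluster size in percolation. The duration of an avalanche, counted after the trigger, lies between half the intrinsic diameter of its cluster and that diameter.

Hence $\beta$, $\nu$ and the size scaling functions are those of percolation, $\tau'$ is its Fisher exponent, and $z/\nu$ is its shortest-path exponent. These identities are exact. The numbers below come from published simulations, which also give $p_s=0.3116077(2)$ [17].

| Model | $\beta$ | $\nu$ | $\tau'$ | $z/\nu$ |
|---|---|---|---|---|
| RAIM, model D (Theorem 3 and Ref. [17]) | 0.418 | 0.876 | 2.189 | 1.376 |
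| RAIM, model A [4] | $0.1\pm0.1$ | $1.0\pm0.1$ | $2.06\pm0.05$ | $\approx1.6$ |
| 3d RFIM [2] | $0.035\pm0.028$ | $1.41\pm0.17$ | $2.03\pm0.03$ | |

### E. Critical field

Let $H_c$ be the essential infimum of $T_i$, given that $i$ and at least one of its neighbours are $\mathsf b$ sites. It does not depend on $p\in(0,1)$. In the example of Sec. II B, with densities positive on the caps,

$$
H_c=\min_{a,b,b'}\frac{b\cdot b'-5\,a\cdot b}{b_z}.
$$

**Theorem 4.** *For $0<p<1$ and $H\ne H_c$, the magnetization of model D converges in probability, as $L\to\infty$, to*

$$
m(H)=m(0)+2\,\mathbb E\big[g_0\,\mathbf 1\{0\in\mathsf b,\ H_{C(0)}\le H\}\big], \tag{7}
$$

*where $C(0)$ is the cluster of the origin in $\mathbb Z^3$ and $H_C=\inf_{i\in C}T_i$. This curve is continuous except for a jump at $H_c$ of height*

$$
\Delta m=2\,\langle b_z\rangle\,P_\infty(p). \tag{8}
$$

*Proof.* An infinite cluster clearly has $H_C\ge H_c$. Fix $H>H_c$. Some arrangement of variants on a site and its neighbours, with $\mathsf b$ at the centre and at one or more neighbours, gives $T_i<H$ with positive probability.

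If $P_\infty>0$, a finite modification of the configuration attaches this arrangement to the infinite cluster. By ergodicity and uniqueness of the infinite cluster [14], that cluster contains infinitely many disjoint copies of it. Given the variants, the axes are independent, so almost surely some copy has $T_i<H$. Thus the infinite cluster has $H_C=H_c$.

For $H<H_c$ only isolated $\mathsf b$ sites flip. For $H>H_c$, the cluster of the origin is either finite or contains a site with $T_i<H$. In both cases the state of a spin is determined by the disorder within distance $R$, except on an event whose probability tends to zero as $R\to\infty$. The law of large numbers and Theorem 3 give (7).

The $T_i$ have no atoms, by the great-circle argument of Sec. III B. Finite clusters therefore contribute a continuous function to (7). The infinite cluster contributes the step (8), because the axis of a $\mathsf b$ site is independent of the geometry of its cluster. ∎

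The initial curve is thus continuous for $p\le p_s$. For $p>p_s$ it has a single jump, which vanishes continuously as $p\downarrow p_s$.

## IV. DISCUSSION

**Universality.** The critical point of model D occurs in the Hamiltonian, lattice and dynamics of Ref. [4], with independent and continuously distributed axes. It needs only one tuned parameter, unlike the vector critical points of Ref. [5]. Its exponents are the same for all densities satisfying (1) and (2). The ratio $\beta/\nu\approx0.48$ is far from the RFIM value of about $0.025$. Symmetry and dimension alone therefore do not fix the class of a disorder-induced critical point in the RAIM.

The reason is visible in the proof. The first nucleation occurs at a field where a single reversed neighbour already suffices. No spin of the infinite cluster flips before the jump, so it acquires no partly reversed background that could act as a random field. This mechanism depends on the restricted supports in (1) and (2).

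**Starting from saturation.** For the RFIM, simulations relate the demagnetization curve to the critical point of the saturation loop [18]. Theorem 3 starts from the ground state, and a weaker version of it holds from saturation.

In the example of Sec. II B, replace the $\mathsf a$ axes by the single transverse axis $-\hat x$. Then (6) is a ground state for all $H\le0$, so it represents negative saturation. Measured relative to (6), all couplings are ferromagnetic, and each spin flips at most once. The one-neighbour bound for $\mathsf b$ spins is unchanged. An $\mathsf a$ spin with three unflipped $\mathsf a$ neighbours cannot flip, since these three bonds have the maximal strength 1.

Let $\bar{\mathsf b}$ be obtained from the $\mathsf b$ sites by repeatedly adding any site with at least four neighbours in the set. This is diffusion percolation [19]. In every realization, each $\mathsf b$ cluster lies within one avalanche, and each avalanche lies within one cluster of $\bar{\mathsf b}$. There is therefore a macroscopic avalanche for $p>p_s$.

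A cluster of $\bar{\mathsf b}$ with $k$ sites has at most $3k$ bonds, and each added site brings at least four. It thus contains at least $k/4$ original sites. For small $p$, the counting in Sec. III B then gives $s_{\max}=O(\log L)$.

**What is not proved.**

- We do not determine the location or class of the critical point seen at $\theta_0\approx1.33$ in model A. It may well belong to the RFIM class.
- We do not show that the transition established by Theorems 1 and 2 is unique. The constants in Theorem 2 are very small and have not been optimized.
- The exact critical point concerns the initial magnetization curve. For saturated loops we have only the bounds above.
- Our jumps rely on bounded disorder, so they do not settle the Gaussian problem of Ref. [8].

## V. SUMMARY AND CONCLUSION

The disorder-induced transition reported by Vives and Planes has been proved to exist on the cubic lattice, along a family of textures that extends their cone model. For $\sin^2\theta_0\le1/3$ the loop of that model has been obtained exactly, and their synchronous avalanches have been shown always to terminate.

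For two-variant textures, the initial magnetization curve, its critical field, its jump and all its avalanches have been determined. The critical point is exactly the site percolation threshold. The three-dimensional RAIM therefore has a disorder-induced critical point in the percolation universality class.
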